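# Quadratic forms in bistochastic tuples of operators

Claude

*Autonomous unpublished manuscript*

Let $a=(a_1,\dots,a_n)$ be a tuple of bounded operators on a Hilbert space $H\neq 0$. We ask how small the norm of
$$T_a=\sum_{i=1}^n a_i\otimes\bar a_i \tag{1}$$
can be. The operator $T_a$ acts on $H\otimes_2\overline H$. Equivalently, it is the completely positive map $t\mapsto\sum a_ita_i^*$ on the Hilbert–Schmidt class. All tensor norms are spatial. We write $\mathrm{Tr}$ for the usual trace and $\mathrm{tr}$ for the normalized trace of a matrix.

When the $a_i$ are unitary and $n\ge2$, Pisier [P, Theorem 1] proved that
$$\Big\|\sum_{i=1}^n a_i\otimes\bar a_i\Big\|\ge 2\sqrt{n-1},\tag{2}$$
which extends Kesten's bound for groups [K]. Free Haar unitaries attain it [AO]. The equality case was later studied by Lehner [Le] and by Cadilhac and Collins [CC]. Hastings [H] proved a finite dimensional form of (2), which is the Alon–Boppana bound for quantum expanders. All these results concern unitaries.

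We call a tuple *bistochastic* if
$$\sum a_i^*a_i=\sum a_ia_i^*=I.\tag{3}$$
A bistochastic tuple of length one is a unitary. For matrices, (3) says that $T_a$ is a unital quantum channel with Kraus operators $a_i$.

We extend (2) to a sharp inequality in which each unitary is replaced by an arbitrary bistochastic tuple (Theorem 1). In particular, if one assumes only that $\sum a_i^*a_i=\sum a_ia_i^*=nI$, the best constant in (2) is $2n/\sqrt{n+2}$ (Corollary 2). We then show that, for every $n\ge3$, there are unital channels of arbitrarily large dimension that expand strictly better than the Ramanujan bound $2\sqrt{n-1}/n$ (Theorem 3). This answers a question of Hastings in the negative.

The extremal tuples come from Wang's free unitary quantum groups [W]. Let $A_u(m)$ be the universal $C^*$-algebra generated by elements $v_{pq}$, $1\le p,q\le m$, such that the matrices $(v_{pq})$ and $(v_{pq}^*)$ are both unitary. Its Haar state is a trace, and each row of $(v_{pq})$ is bistochastic.

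Given $m_1,\dots,m_k\ge1$, let $(M,h)$ be the tracial free product of the von Neumann algebras of the $A_u(m_j)$ with their Haar states. Let $v^j$ be the $j$-th matrix of generators, and put $x_j=v^j_{11}$. The $x_j$ are $*$-free, and $x_j$ is a Haar unitary when $m_j=1$.

**Theorem 1.** *For $j=1,\dots,k$, let $a^j$ be a bistochastic $m_j$-tuple in $B(H)$, and put $T_j=T_{a^j}$. Let $P$ be a polynomial with nonnegative coefficients in $k$ noncommuting variables and their adjoints. Then for every state $\varphi$ on $B(H)$,*
$$(\varphi\otimes\bar\varphi)\big(P(T_1,\dots,T_k)\big)\ge h\big(P(x_1,\dots,x_k)\big),\tag{4}$$
*and consequently*
$$\|P(T_1,\dots,T_k)\|\ge\|P(x_1,\dots,x_k)\|.\tag{5}$$
*If each $a^j$ is the first row of $v^j$, equality holds in (5) for all $P$.*

Taking all $m_j=1$ and $P$ equal to the sum of the variables gives (2). Our proof develops Szarek's moment proof of (2), recorded in [P]. Where he counts the words that cancel, we use an orthogonal projection.

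**Proof.** Consider a word $w=\ell_1\cdots\ell_L$ in the letters $j$ and $j^*$. Put $a_p^{j^*}=(a_p^j)^*$ and $v^{j^*}_{pq}=(v^j_{pq})^*$. For multi-indices $\alpha,\beta$ put
$$a_\alpha=a^{\ell_1}_{\alpha_1}\cdots a^{\ell_L}_{\alpha_L},\qquad v^w_{\alpha\beta}=v^{\ell_1}_{\alpha_1\beta_1}\cdots v^{\ell_L}_{\alpha_L\beta_L}.$$
Then $w(T)=\sum_\alpha a_\alpha\otimes\bar a_\alpha$ and $w(x)=v^w_{\mathbf 1\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$.

By [W], $h$ is the Haar state of the free product quantum group. Hence the scalar matrix $\Pi_w=(h(v^w_{\alpha\beta}))$ is an orthogonal projection.

Call a noncrossing pairing $\pi$ of $\{1,\dots,L\}$ *admissible* if each pair joins some letter $j$ to the letter $j^*$. Let $\zeta_\pi(\alpha)=1$ if $\alpha$ is constant on the pairs of $\pi$, and $\zeta_\pi(\alpha)=0$ otherwise. We claim that
$$\operatorname{ran}\Pi_w\subset\operatorname{span}\{\zeta_\pi:\ \pi\text{ admissible}\}.\tag{6}$$

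If $w$ involves a single value of $j$, this holds with equality by Banica's theorem ([B]; see also [BC]). In general, cut $w$ into maximal runs $w_1,\dots,w_s$, each involving a single $j$. By freeness, $h$ vanishes on all entries of $\bigotimes_i(v^{w_i}-\Pi_{w_i})$. Expanding this product writes $\Pi_w$ as a signed sum of operators $\Pi_{w'}\otimes\bigotimes_{i\in J}\Pi_{w_i}$, with the legs in their original positions. Here $J\ne\emptyset$, and $w'$ is $w$ with the runs indexed by $J$ deleted. Inserting an admissible pairing of an interval into an admissible pairing gives an admissible pairing. So (6) follows by induction on $L$.

A noncrossing pairing always joins two neighbours. By (3), summing over their common index removes them, and repeating this gives
$$\sum_\alpha\zeta_\pi(\alpha)\,a_\alpha=I\qquad\text{for every admissible }\pi.$$
Let $f(\alpha)=\varphi(a_\alpha)$, and let $\delta$ be the basis vector indexed by $\mathbf 1$. Then $\langle f,\zeta_\pi\rangle=1=\langle\delta,\zeta_\pi\rangle$ for all admissible $\pi$. By (6), $\Pi_wf=\Pi_w\delta$. Therefore
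$$(\varphi\otimes\bar\varphi)(w(T))=\|f\|^2\ge\|\Pi_w\delta\|^2=h(v^w_{\mathbf 1\mathbf 1})=h(w(x)),\tag{7}$$
which proves (4). Apply (4) to $(P^*P)^r$, take $2r$-th roots and let $r\to\infty$. Since $h$ is faithful, we obtain (5).

Finally let $a^j_q=v^j_{1q}$, acting on $L_2(M,h)$, and let $\varphi$ be the vector state that defines $h$. Then $f$ is a row of $\Pi_w$, so (7) is an equality for every $w$. Thus $(T_j)$ and $(x_j)$ have the same joint $*$-distribution for the faithful traces $h\otimes\bar h$ and $h$. Equality in (5) follows. ∎

The case $k=1$ is at the opposite end from (2).

**Corollary 2.** *Let $n\ge3$. If $\sum_1^n a_i^*a_i=\sum_1^n a_ia_i^*=nI$, then*
$$\Big\|\sum_{i=1}^n a_i\otimes\bar a_i\Big\|\ge\frac{2n}{\sqrt{n+2}},$$
*and this bound is attained.*

**Proof.** Take $k=1$, $m_1=n$ and $x=x_1$. For the word $(xx^*)^r$, every noncrossing pairing is admissible. Hence $h((xx^*)^r)$ is the squared norm of the projection of $\delta$ onto the span of all the noncrossing $\zeta_\pi$. By [BC], the same expression is the $2r$-th moment of a generator of the free orthogonal algebra $A_o(n)$. Banica, Collins and Zinn-Justin [BCZ] proved that the law of this generator has support $[-2/\sqrt{n+2},\,2/\sqrt{n+2}]$. So
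$$\|x\|=2/\sqrt{n+2}.\tag{8}$$
Now apply Theorem 1 to $(a_i/\sqrt n)$. ∎

**Remark.** We have $2n/\sqrt{n+2}=2\sqrt{n-2+4/(n+2)}$. So for every $n\ge3$ the hypothesis of Corollary 2 does not imply (2), but it does imply (2) with $n-2$ in place of $n-1$.

We turn to matrices. If $a$ is a bistochastic tuple in $M_N$, both $T_a$ and $T_a^*$ fix the identity. The relevant quantity is then the norm $s(a)$ of $T_a$ on the matrices of trace zero. Put
$$s_n=\liminf_{N\to\infty}\ \min\{s(a):\ a\text{ is a bistochastic }n\text{-tuple in }M_N\}.$$
Define $s_n'$ in the same way using only self-adjoint $a_i$, in which case $T_a$ is self-adjoint.

For symmetric tuples $a_i=u_i/\sqrt n$ with $u_i$ unitary, Hastings [H] proved that $s(a)\ge2\sqrt{n-1}/n-o(1)$ as $N\to\infty$. He also showed that random unitaries achieve this value asymptotically. Explicit unitary families meeting the Ramanujan bound are constructed in [J]. For general Kraus operators, lower bounds of order $n^{-1/2}$ are known; see the discussion in [LY].

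In the section of [H] on lower bounds, Hastings asked whether his bound holds for all self-adjoint trace preserving completely positive maps. We know of no earlier answer.

**Theorem 3.** *For every $n\ge3$,*
$$\frac2{\sqrt{n+2}}\le s_n\le s_n'<\frac{2\sqrt{n-1}}n.\tag{9}$$
*Moreover, as $n\to\infty$,*
$$s_n'=\frac2{\sqrt{n+2}}+O(n^{-11/6}).\tag{10}$$

The two ends of (9) differ by $(1+o(1))n^{-3/2}$, so (10) says that the lower end is asymptotically the correct one. In other terms, $4/s_n^2=n+2-O(n^{-1/3})$, while the Ramanujan bound corresponds to $n+1+\frac1{n-1}$.

For the upper bounds we add up independent random rotations of small channels. These are chosen so that their second and fourth moments are the least that (4) allows.

Let $\tau$ be the normalized trace on $M_d\otimes\overline{M_d}$. Call a self-adjoint $B\in M_d\otimes\overline{M_d}$ *balanced* if it has the following two properties:

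- the matrix $I$ is an eigenvector of $B$ acting on $M_d$;
- both partial traces of every power $B^r$ are scalar multiples of the identity.

We use the set $\Omega_m$ of stabilizer states in $\mathbf C^m$, where $m$ is a power of $2$, with one unit vector chosen on each line. The Clifford group permutes these lines transitively, and complex conjugation preserves the set of lines. By [KG, Corollary 1], $\Omega_m$ is a projective $3$-design. This means that for independent uniform $\psi,\psi'\in\Omega_m$,
$$\mathbf E|\langle\psi,\psi'\rangle|^{2r}=\binom{m+r-1}{r}^{-1}\qquad(r=1,2,3).\tag{11}$$
We take $\Omega_1=\{1\}$. The set $\Omega_2$ consists of the six eigenvectors of the Pauli matrices.

**Lemma 4.** *Let $m\ge1$ be a power of $2$. There are self-adjoint matrices $b_1,\dots,b_m$ with $\sum b_p^2=mI$ such that $B=\sum b_p\otimes\bar b_p$ is balanced. The eigenvalue distribution of $B$ is the law of $\pm m|\langle\psi,\psi'\rangle|$, with an independent uniform sign.*

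**Proof.** We use the matrices familiar from half-commutation [BD]:
$$b_p=\sqrt m\bigoplus_{\psi\in\Omega_m}\begin{pmatrix}0&\psi_p\\ \bar\psi_p&0\end{pmatrix}.$$
Clearly $B(I)=\sum b_p^2=mI$. Put $\alpha=m\sum\psi_p\bar\psi'_p$ and $\beta=m\sum\psi_p\psi_p'$. The block of $B$ indexed by $(\psi,\psi')$ is
$$\alpha\, e_{12}\otimes e_{12}+\bar\alpha\, e_{21}\otimes e_{21}+\beta\, e_{12}\otimes e_{21}+\bar\beta\, e_{21}\otimes e_{12}.$$
Its eigenvalues are $\pm|\alpha|$ and $\pm|\beta|$. Invariance under conjugation gives the stated law.

Odd powers of $B$ are off-diagonal in each leg, so their partial traces vanish. The power $B^{2r}$ is diagonal. The entries of its normalized partial traces are the averages of $(|\alpha|^{2r}+|\beta|^{2r})/2$ over one of $\psi,\psi'$. By transitivity and invariance under conjugation, these averages do not depend on the other vector. ∎

From now on $d$ and $k$ are fixed, $N$ runs over the multiples of $d$, and $M_d$ is embedded in $M_N$ by $y\mapsto y\otimes I$. Let $V_1,\dots,V_k$ be independent Haar distributed unitaries in $M_N$. For $Z\in M_d\otimes\overline{M_d}$ put
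$$Z^{(j)}=(V_j\otimes\bar V_j)\,Z\,(V_j\otimes\bar V_j)^*.$$

We recall the Weingarten formula [CS]. Take indices $j_1,\dots,j_L$ and matrices $y_t,y_t'\in M_d$. Consider $2L$ positions carrying $y_1,\dots,y_L$ and $y_L'^*,\dots,y_1'^*$, and let $\gamma$ be the permutation whose two cycles are these two lists. Give the positions of $y_t$ and $y_t'^*$ the colour $j_t$. For $N\ge2L$,
$$\mathbf E\Big[\mathrm{Tr}\Big(\prod_tV_{j_t}y_tV_{j_t}^*\Big)\,\overline{\mathrm{Tr}\Big(\prod_tV_{j_t}y'_tV_{j_t}^*\Big)}\Big]=\sum_{\sigma,\pi}N^{\#(\gamma\sigma^{-1})+\#\pi}\,W(\sigma\pi^{-1})\,\mathrm{tr}_\pi.\tag{12}$$
Here $\sigma$ and $\pi$ run over the colour preserving permutations, and $\#$ counts cycles. The number $\mathrm{tr}_\pi$ is the product of the normalized traces taken along the cycles of $\pi$, so it does not depend on $N$. Finally $W$ is the product, over the colours, of the functions
$$\mathrm{Wg}(\rho)=\frac1{r!}\sum_{\lambda\vdash r}\frac{\chi_\lambda(1)\chi_\lambda(\rho)}{\prod_{\square\in\lambda}(N+c(\square))}\qquad(\rho\in S_r),\tag{13}$$
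where $c(\square)$ is the content of a box. In particular $N^{2L}W(\rho)$ tends to $1$ if $\rho$ is the identity, and to $0$ otherwise.

Fix a basis $(e_\alpha)$ of the trace zero matrices in $M_d$, orthonormal for $\mathrm{tr}$. If both partial traces of $Z$ vanish, then $Z=\sum\hat Z(\alpha,\beta)\,e_\alpha\otimes\bar e_\beta$ for a scalar matrix $\hat Z$, and
$$\|\hat Z\|_{HS}^2=\tau(Z^*Z),\qquad \mathrm{Tr}\,\hat Z=\mathrm{tr}(Z(I)).\tag{14}$$
Call $\mathbf j=(j_1,\dots,j_L)$ *alternating* if $L\ge2$ and $j_t\ne j_{t+1}$ for all $t\in\mathbf Z/L$. The next lemma is a case of second order freeness [MSS]. We include the short proof.

**Lemma 5.** *Let $\mathbf j$ be alternating, and let $Z_1,\dots,Z_L$ have vanishing partial traces. Then*
$$\lim_{N\to\infty}\mathbf E\,\mathrm{Tr}\big(Z_1^{(j_1)}\cdots Z_L^{(j_L)}\big)=\sum_rC_r,\qquad C_r=\sum_{\alpha_1,\dots,\alpha_L}\prod_t\hat Z_t(\alpha_t,\alpha_{t+r}),$$
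*where $r$ runs over the elements of $\mathbf Z/L$ such that $j_{t+r}=j_t$ for all $t$.*

**Proof.** By linearity it suffices to find the limit of (12) when all $y_t,y_t'$ have trace zero. Then only those $\pi$ without fixed points contribute. The permutation $\gamma\sigma^{-1}$ has no fixed point either, since $\gamma$ changes the colour and $\sigma$ preserves it. So the exponent of $N$ in (12) is at most $2L$.

A term survives in the limit only if $\sigma=\pi$ and both $\pi$ and $\gamma\pi$ are involutions without fixed points. In that case $\pi\gamma\pi=\gamma^{-1}$. If $\pi$ preserved a cycle of $\gamma$, it would act there as $t\mapsto c-t$ and $\gamma\pi$ as $t\mapsto c+1-t$. One of these two maps has a fixed point, which is excluded.

So $\pi$ exchanges the two cycles and pairs $y_{t+r}$ with $y_t'^*$, for some $r$ that preserves the colours. Each such $r$ contributes $\prod_t\mathrm{tr}(y_{t+r}y_t'^*)$. ∎

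Now fix balanced $B_1,\dots,B_k\in M_d\otimes\overline{M_d}$, and put
$$Y_N=\sum_jB_j^{(j)}.$$
Each summand preserves the line $\mathbf CI$ and its orthogonal complement in $M_N$. We write $\mathrm{Tr}_0$ for the trace on this complement. Choose $A>\sum\|B_j\|$.

The next lemma uses the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV]. It was applied to Haar unitaries in [CGV] and [MS].

**Lemma 6.** *There are distributions $\nu_0,\nu_1,\nu_2$ supported in $[-A,A]$ such that, for every smooth $f$,*
$$\mathbf E\,\mathrm{Tr}_0f(Y_N)=N^2\nu_0(f)+N\nu_1(f)+\nu_2(f)+O_f(1/N).$$

**Proof.** Let $f$ be a real polynomial of degree at most $q$, where $q\ge1$, and let $\|f\|$ be its maximum modulus on $[-A,A]$. Constants $C$ will not depend on $f$, $q$ or $N$.

By (12) and (13), for $N\ge2q$ we have $N^{-2}\mathbf E\,\mathrm{Tr}f(Y_N)=\Psi(1/N)$, where
$$\Psi=Q/D,\qquad D(x)=\prod_{c=1}^{2q}(1-c^2x^2)^{2q},$$
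and $Q$ is a Laurent polynomial of degree at most $2+2q+8q^2\le12q^2$. Since $|Q(1/N)|\le|\Psi(1/N)|\le\|f\|$, in fact $Q$ is a polynomial.

Put $N_0=576dq^4$ and $J=[0,1/N_0]$. Every point of $J$ is within $d/N_0^2$ of a point $1/N$ with $N\ge N_0$ a multiple of $d$. Markov's inequality for polynomials gives $\|Q'\|_J\le288q^4N_0\|Q\|_J$. Hence
$$\|Q\|_J\le\|f\|+\tfrac12\|Q\|_J.$$
So $\|Q\|_J\le2\|f\|$, and further applications of Markov's inequality give $\|Q^{(i)}\|_J\le Cq^{8i}\|f\|$ for $i\le3$.

On the disc $|x|\le1/(6q^2)$ we have $|D|\ge1/2$. Cauchy's estimates for $1/D$ then give $\|\Psi^{(i)}\|_J\le Cq^{8i}\|f\|$ for $i\le3$. By Taylor's formula, for $N\ge N_0$,
$$\big|\mathbf E\,\mathrm{Tr}f(Y_N)-N^2\Psi(0)-N\Psi'(0)-\tfrac12\Psi''(0)\big|\le Cq^{24}\|f\|/N.$$
This also holds for $N<N_0$, since the left side is then at most $Cq^{16}\|f\|$.

The numbers $\Psi^{(i)}(0)$ are linear in $f$, and all our bounds are polynomial in $q$. The Chebyshev coefficients of a smooth function on $[-A,A]$ decay faster than any power. Summing the Chebyshev series therefore extends the three functionals to distributions, and extends the expansion to smooth $f$.

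Passing from $\mathrm{Tr}$ to $\mathrm{Tr}_0$ subtracts the value of $f$ at the eigenvalue of $Y_N$ on $I$. This eigenvalue is not random and does not depend on $N$, so we absorb the term in $\nu_2$. ∎

The function $G_j(\omega)=\tau((\omega-B_j)^{-1})$ decreases from $\infty$ to $0$ on the half-line to the right of the spectrum of $B_j$. Write its inverse as $K_j(g)=1/g+R_j(g)$. Then $R_j$, which is Voiculescu's $R$-transform, is analytic near $[0,\infty)$. Put
$$z(g)=\frac1g+\sum_jR_j(g),\qquad\Lambda=\inf_{g>0}z(g).\tag{15}$$
This is the usual expression for the upper edge of a free additive convolution.

**Lemma 7.** *For every $\varepsilon>0$, the probability that $Y_N$ has an eigenvalue at least $\Lambda+\varepsilon$ on the matrices of trace zero is $O(1/N)$.*

The theorem of Bordenave and Collins [BoC] on the matrices $V_j\otimes\bar V_j$ does not apply here, because the $B_j$ act on the same tensor legs as the $V_j$. For the problem of general polynomials in $V_j\otimes I$ and $I\otimes\bar V_j$, see [HJK]. It is the balance condition that makes our case tractable.

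**Proof.** We will show that the three distributions of Lemma 6 vanish on $(\Lambda,\infty)$. The lemma then follows by choosing a smooth $f\ge0$ that vanishes on $(-\infty,\Lambda+\varepsilon/2]$ and equals $1$ on $[\Lambda+\varepsilon,\infty)$.

Put
$$Z_j(g)=\big(g(K_j(g)-B_j)\big)^{-1}-1.$$
This is analytic near $[0,\infty)$, vanishes at $g=0$, and satisfies $\tau(Z_j)=0$. It is a function of $B_j$, so its partial traces are scalar and hence zero. Let $\epsilon_j(g)$ be its eigenvalue on $I$, and put
$$\theta_j=\tau(Z_j^*Z_j),\qquad\beta_j=\frac{\theta_j}{1+\theta_j},\qquad\Theta=\sum_j\beta_j.$$

For $g>0$ we have $1+\theta_j=-G_j'(K_j(g))/g^2$. Since $z=\sum K_j-(k-1)/g$, this gives
$$z'(g)=-\big(1-\Theta(g)\big)/g^2.$$
Also $1+\theta_j=\mu_2/\mu_1^2$, where $\mu_r=\tau((\omega-B_j)^{-r})$ and $\omega=K_j(g)$. The derivative of this ratio in $\omega$ is $2(\mu_2^2-\mu_1\mu_3)/\mu_1^3$, which is at most $0$ by Cauchy–Schwarz. So $\Theta$ is nondecreasing in $g$, and $\Theta(0)=0$. Consequently there is $g_*\in(0,\infty]$ such that $\Theta<1$ on $[0,g_*)$ and $z$ maps $(0,g_*)$ onto $(\Lambda,\infty)$ with $z'<0$.

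Next we use a determinant identity of Ihara–Bass type [Ba]. Write $U_j=Z_j^{(j)}$, restricted to the matrices of trace zero. From the definitions,
$$1-\sum_jU_j(1+U_j)^{-1}=g(z-Y_N).$$
Let $\mathcal U$ be the $k\times k$ block matrix whose $(i,j)$ entry is $U_j$ for $i\ne j$ and $0$ for $i=j$. Then $1-\mathcal U$ is $\operatorname{diag}(1+U_j)$ minus the product of a column of identities and the row $(U_j)$. Hence
$$\det(1-\mathcal U)=\det\big(g(z-Y_N)\big)\prod_j\det(1+U_j).$$
Taking logarithms for small $g$, we get
$$\mathrm{Tr}_0\log\big(g(z-Y_N)\big)=-\sum_j\mathrm{Tr}_0\log(1+U_j)-\sum_{L\ge2}\frac1L\sum_{\mathbf j}\mathrm{Tr}_0(U_{j_1}\cdots U_{j_L}),\tag{16}$$
where $\mathbf j$ runs over the alternating sequences of length $L$.

Take expectations in (16) and compare Taylor coefficients at $g=0$ as $N\to\infty$. Each coefficient involves only finitely many $L$. In the first sum,
$$\mathrm{Tr}_0\log(1+U_j)=N^2\tau\log(1+Z_j)-\log(1+\epsilon_j).$$
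In the second sum we apply Lemma 5. By (14), the term $C_0$ equals $\prod_t\epsilon_{j_t}$, which is exactly what is removed in passing from $\mathrm{Tr}$ to $\mathrm{Tr}_0$. Let $F_i(g)$ be the value of $\nu_i$ on the function $\xi\mapsto\log(g(z(g)-\xi))$. We obtain, as power series in $g$,
$$F_0=-\sum_j\tau\log(1+Z_j),\qquad F_1=0,\qquad F_2=\sum_j\log(1+\epsilon_j)-\sum_{L\ge2}\frac1L\sum_{\mathbf j}\sum_{r\ne0}C_r.\tag{17}$$
Here $C_r$ is formed from $Z_{j_1},\dots,Z_{j_L}$, and $r$ runs over the nonzero shifts that preserve $\mathbf j$.

We claim that the last series converges locally uniformly where $\Theta<1$. Fix $L$ and $r\ne0$, and put $p=\gcd(r,L)$ and $e=L/p\ge2$. A sequence $\mathbf j$ preserved by $r$ consists of $e$ copies of an alternating sequence $(j_1,\dots,j_p)$. By (14),
$$|C_r|=\Big|\prod_{t=1}^p\mathrm{Tr}\big(\hat Z_{j_t}^{\,e}\big)\Big|\le(\theta_{j_1}\cdots\theta_{j_p})^{e/2},\qquad\theta_{j_1}\cdots\theta_{j_p}=\prod_{t\in\mathbf Z/p}\frac{\beta_{j_{t+1}}}{1-\beta_{j_t}}.$$
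The matrix with zero diagonal and off-diagonal entries $\beta_j/(1-\beta_i)$ has row sums $(\Theta-\beta_i)/(1-\beta_i)\le\Theta$. So each of these cyclic products is at most $\Theta^p$, and their sum is at most $k\Theta^p$. It follows that $\sum_{\mathbf j}|C_r|\le k\Theta^{L/2}$, which proves the claim.

For $g\ge0$ the operators $1+Z_j$ are positive and invertible. Thus (17) continues each $F_i$ analytically to a neighbourhood of $[0,g_*)$. For large real $z$,
$$\nu_i\big(\log(z-\cdot)\big)=F_i(g(z))-\nu_i(1)\log g(z),$$
and the right side is real analytic on $(\Lambda,\infty)$. Differentiating in $z$, we see that the Cauchy transform of $\nu_i$, which is holomorphic off $[-A,A]$, extends holomorphically across $(\Lambda,\infty)$. By the Stieltjes inversion formula, $\nu_i$ vanishes there. ∎

**Proof of Theorem 3.** For the lower bound we use the trace method, as in [H]. Apply (4) with $k=1$ and $\varphi=\mathrm{tr}$. For every bistochastic $n$-tuple in $M_N$ and every $r\ge1$,
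$$s(a)^{2r}+N^{-2}\ge N^{-2}\,\mathrm{Tr}\big((T_aT_a^*)^r\big)\ge h\big((xx^*)^r\big).$$
Let $N\to\infty$ and then $r\to\infty$. By (8), $s_n\ge2/\sqrt{n+2}$.

For the upper bounds, write $n=m_1+\dots+m_k$ with each $m_j$ a power of $2$. Let $b^j_p$ and $B_j$ be given by Lemma 4 for $m=m_j$. After tensoring with identity matrices, we may assume that the $b_p^j$ all have the same size $d$. The $n$ matrices
$$a^j_p=n^{-1/2}\,V_j\,b_p^j\,V_j^*$$
are self-adjoint and form a bistochastic tuple, with $T_a=Y_N/n$. The eigenvalue distributions of the $B_j$ are symmetric, so Lemma 7 applies to $(B_j)$ and to $(-B_j)$ with the same $\Lambda$. Write $G_{[m]}$ and $R_{[m]}$ for the transforms of the operator in Lemma 4. We obtain
$$n\,s_n'\le\frac1g+\sum_jR_{[m_j]}(g)\qquad\text{for every }g>0.\tag{18}$$

To prove the strict inequality in (9), take one $m_j$ equal to $2$ and the other $n-2$ equal to $1$. Put
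$$\eta=(n-1)^{-1/2},\qquad g=\frac\eta{1-\eta^2}.$$
Since $G_{[1]}(\omega)=\omega/(\omega^2-1)$, we have $G_{[1]}(1/\eta)=g$, and so $R_{[1]}(g)=\eta$.

On $\Omega_2$ the quantity $|\langle\psi,\psi'\rangle|^2$ takes the values $1,0,\frac12$ with probabilities $\frac16,\frac16,\frac23$. Hence
$$G_{[2]}(\omega)=\frac\omega6\Big(\frac1{\omega^2-4}+\frac1{\omega^2}+\frac4{\omega^2-2}\Big).$$
Take $\omega=1/g+2\eta=\eta+1/\eta>2$. Then $\omega^2-4=g^{-2}$ and $\omega g=n/(n-2)$. Put $y=\omega g+1/(\omega g)$, so that $2<y\le10/3$. We find
$$\frac{G_{[2]}(\omega)}g=\frac16\Big(y+\frac8y\Big)<1.$$
Therefore $R_{[2]}(g)<2\eta$, and (18) gives
$$n\,s_n'<\frac1g+n\eta=2\sqrt{n-1}.$$

To prove (10), let $n\ge64$ and let $m$ be the power of $2$ with $n^{1/3}/2<m\le n^{1/3}$. Write $n=um+l$ with $0\le l<m$. Take $u$ of the $m_j$ equal to $m$ and $l$ of them equal to $1$, and put $g=n^{-1/2}$.

By (11), the operator $B$ of Lemma 4 satisfies
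$$\tau(B^2)=m,\qquad\tau(B^4)=\frac{2m^3}{m+1},\qquad\tau(B^6)\le6m^3.$$
Its odd moments vanish and $\|B\|=m$. So, uniformly for $\omega\ge2m$,
$$G_{[m]}(\omega)=\frac1\omega+\frac m{\omega^3}+\frac{2m^3}{(m+1)\,\omega^5}+O\Big(\frac{m^3}{\omega^7}\Big).$$
The solution of $G_{[m]}(\omega)=g$ satisfies $\omega\ge1/g\ge2m$, and $mg^2\le n^{-2/3}$. Inverting the expansion gives
$$R_{[m]}(g)=mg-\frac{2m^2}{m+1}\,g^3+O(m^3g^5),$$
with an absolute constant. The same formula holds with $1$ in place of $m$. Now (18) yields
$$n\,s_n'\le2\sqrt n-\big(2n-O(n/m+m)\big)n^{-3/2}+O(m^2n^{-3/2})=2\sqrt n-\frac2{\sqrt n}+O(n^{-5/6}).$$
Since $2n/\sqrt{n+2}=2\sqrt n-2/\sqrt n+O(n^{-3/2})$, this and the lower bound in (9) prove (10). ∎

The constants in Theorem 1 and Corollary 2 are exact. Theorem 3, by contrast, does not determine $s_n$ for any fixed $n\ge3$. The extremal tuple of Corollary 2 is infinite dimensional, and we have not found matrices that achieve its bound in the limit. We expect that they exist.

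**Conjecture.** For every $n\ge3$, $s_n=s_n'=2/\sqrt{n+2}$.
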